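\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bdry}{\partial}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{Sutured contact homology via an area estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colin, Ghiggini, Honda and Hutchings that contact homology and embedded contact homology are defined for sutured contact manifolds, and that the former is an invariant. Their bubbling analysis is replaced by Stokes' theorem and the monotonicity lemma. One estimate covers all dimensions, all genera and the continuation cobordisms.
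\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this paper is to give a short proof that contact homology \cite{EGH} and embedded contact homology (ECH) \cite{Hu,HT1,HT2} extend from closed contact manifolds to sutured ones. This is the foundational result of Colin, Ghiggini, Honda and Hutchings \cite{CGHH}. Both theories count holomorphic curves in $\R\times M^*$, where $M^*$ is a noncompact completion of the sutured manifold $M$, and the problem is to keep these curves from running off to infinity in $M^*$. They could leave in the Liouville direction $\tau$ or in the Reeb direction $t$. A maximum principle rules out the first possibility. The difficulty lies in the second.

\subsection{Invariants of sutured contact manifolds}

The terms in the following statement are recalled in Section~\ref{sec:sutured}.

\begin{thm}[{\cite[Theorem 1.1]{CGHH}}]\label{thm:main}
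Let $(M,\Gamma,U(\Gamma),\xi)$ be a sutured contact manifold of any odd dimension.
\begin{enumerate}
\item A nondegenerate adapted form $\alpha$ for $\xi$, a tailored almost complex structure $J$ and a choice of abstract perturbations determine a contact homology algebra over $\Q$. Any two choices give canonically isomorphic algebras, denoted by $HC(M,\Gamma,\xi)$.
\item If $\dim M=3$, $\alpha$ is nondegenerate and the tailored $J$ is generic, then the ECH differential is well defined over $\Z$ and has square zero. Thus $ECH(M,\Gamma,\alpha,J)$ is defined.
\end{enumerate}
\end{thm}

We deduce it from an a priori estimate.

\begin{thm}\label{thm:intro-bound}
Given an adapted $\alpha$ and a tailored $J$, there is a constant $c$ such that every punctured $J$-holomorphic curve in $\R\times M^*$ whose positive ends have total action $\A$ avoids $\{\tau>0\}$ and satisfies
\[
|t|\le 3+c\A .
\]
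The same holds in the cobordisms which relate different choices of $(\alpha,J)$.
\end{thm}

Here is the idea. Let $s$ be the symplectization coordinate, and let $S$ be the part of a curve lying above a level $t=a>1$. The integral of $d\alpha$ over $S$ is at most $\A$, but $d\alpha$ does not see the $(s,t)$-directions. The form $ds\wedge dt$ sees them, and a positive combination of the two forms dominates the area element. Now
\[
\int_S ds\wedge dt=0,
\]
because $t$ is constant on $\bdry S$. So the area of $S$ is at most a constant times $\A$, and monotonicity bounds its height.

\subsection{Comparison with earlier work}

In \cite[Section 5]{CGHH}, $t$ is bounded by a maximum principle when the horizontal boundary is Stein and $J$ lifts its complex structure. In general it is bounded by contradiction, using degenerations of hyperbolic surfaces, bubbling, removal of singularities and an isoperimetric argument for thin tubes. That proof needs a genus bound, so ECH requires a second argument with currents. The analysis is adapted once more for cobordisms, and invariance passes through an auxiliary almost complex structure built by plurisubharmonic interpolation \cite[Sections 3.3 and 6.2]{CGHH}. None of these steps is needed here.

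The definitions and the bound on $\tau$ come from \cite{CGHH}. We prove that bound in the integrated style of Abouzaid and Seidel \cite{AS}, which allows $J$ to depend on $s$. Passing from area to diameter by monotonicity goes back to Gromov \cite{Gr} and Sikorav \cite{Si}. Monotonicity is also used in the thin-tube step of \cite{CGHH}, and in Dattin's extension of the theory to Legendrians with boundary \cite{Da}. The formal deduction of invariance from cobordism maps is that of \cite{EGH,Pa}. What we add is the area bound, Lemma~\ref{lem:area}.

For contact homology of another class of open manifolds, see \cite{FH}. The invariance of sutured ECH, which is not part of Theorem~\ref{thm:main}, was proved with Seiberg--Witten theory in \cite{CGH,KS}. We do not discuss the gluing theorems of \cite{CGHH}.

\medskip\noindent{\bf Disclaimer.}
As in \cite{CGHH}, Theorem~\ref{thm:main} takes the closed theory as given, and applies it on $\R\times M^*$ once the curves are known to lie over a compact set. The abstract perturbations, which were unavailable when \cite{CGHH} was written, have since been constructed \cite{Pa,BH}. Section~\ref{sec:closed} states what is imported and in what sense. Theorem~\ref{thm:intro-bound} does not depend on any of it.

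\medskip\noindent{\em Outline of the paper.}
Section~\ref{sec:sutured} fixes the setting and the cobordisms. Theorem~\ref{thm:intro-bound} is proved in Section~\ref{sec:compact}, and Theorem~\ref{thm:main} in Section~\ref{sec:def}.

\section{Sutured contact manifolds and almost complex structures}
\label{sec:sutured}

\subsection{Adapted forms and the completion}

A sutured manifold is a compact oriented manifold $M$ with corners, equipped with a chart
\[
U(\Gamma)=[-1,0]_\tau\times[-1,1]_t\times\Gamma
\]
around a closed submanifold $\Gamma\subset\bdry M$ of codimension two in $M$. Its boundary consists of the face $\{\tau=0\}$ and two disjoint faces $R_\pm(\Gamma)$, which meet $U(\Gamma)$ in $\{t=\pm1\}$. Put $W=R_+(\Gamma)\sqcup R_-(\Gamma)$.

Let $\xi$ be a cooriented positive contact structure. A contact form $\alpha$ for $\xi$ is {\em adapted} if
\begin{itemize}
\item $\alpha=C\,dt+e^\tau\beta_0$ on $U(\Gamma)$, for a constant $C>0$ and a contact form $\beta_0$ on $\Gamma$;
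\item $\beta=\alpha|_W$ is a Liouville form.
\end{itemize}
Given the first condition, the second says that the Reeb field $R_\alpha$ points out of $M$ along $R_+(\Gamma)$ and into $M$ along $R_-(\Gamma)$. We call $(M,\Gamma,U(\Gamma),\xi)$ a {\em sutured contact manifold} if an adapted form exists.

Comparing coefficients of $dt$ shows that two adapted forms for $\xi$ differ on $U(\Gamma)$ by a constant factor. Hence
\[
\bar\beta=\beta_0/C
\]
depends only on $\xi$.

\begin{lemma}\label{lem:convex}
The Reeb fields of the adapted forms for $\xi$ form a convex set.
\end{lemma}

\begin{proof}
The map $\alpha\mapsto R_\alpha$ is a bijection from the contact forms for $\xi$ to the contact vector fields positively transverse to $\xi$, which form a convex set. A form is adapted exactly when its Reeb field is a positive constant multiple of $\bdry_t$ on $U(\Gamma)$ and crosses $W$ in the prescribed direction. Both conditions are convex.
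\end{proof}

The flow of $CR_\alpha$ extends $t$ to collars of $W$, on which $\alpha=C\,dt+\beta$. Using these collars, attach to $M$
\begin{align*}
\text{the Top}&\quad [1,\infty)_t\times R_+(\Gamma),\\
\text{the Bottom}&\quad (-\infty,-1]_t\times R_-(\Gamma),\\
\text{the Side}&\quad [0,\infty)_\tau\times\R_t\times\Gamma .
\end{align*}
The result is the {\em completion} $M^*$. Let $E$ be the union of the three new pieces. Extend $\alpha$ over $E$ as $C\,dt+\beta$, with $\beta=e^\tau\beta_0$ on the Side. For $T\ge1$ let $K_T$ be the compact set
\[
K_T=M\cup\big([1,T]\times R_+(\Gamma)\big)\cup\big([-T,-1]\times R_-(\Gamma)\big).
\]

A Reeb trajectory that meets $E$, $U(\Gamma)$ or the collars is unbounded. So all closed orbits lie in the remaining part of the interior of $M$, and multiplying $\alpha$ by a generic function equal to $1$ outside that part gives a nondegenerate adapted form. Since $M$ is compact, such a form has finitely many orbits below any given action.

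\subsection{Tailored almost complex structures}\label{sec:tailored}

An almost complex structure $J$ on $\R_s\times M^*$ is {\em tailored} to $\alpha$ if:
\begin{enumerate}
\item[(i)] $J$ is $s$-invariant, $J\bdry_s=R_\alpha$, $J\xi=\xi$, and $d\alpha(w,Jw)>0$ for $0\ne w\in\xi$;
\item[(ii)] $J$ is $t$-invariant over $E$;
\item[(iii)] over the Side, $J$ projects to a $\tau$-invariant structure $J_0$ on $[0,\infty)\times\Gamma$ which sends $\bdry_\tau$ to $R_{\beta_0}$, preserves $\ker\beta_0$, and is $d\beta_0$-positive on $\ker\beta_0$.
\end{enumerate}
This class contains that of \cite[Section 3.1]{CGHH}, where (ii) is required on a neighborhood of $E$. By (iii), over the Side we have
\begin{equation}\label{eq:side}
d\tau\circ J=-C\bar\beta,\qquad d\bar\beta(v,Jv)\ge0\quad\text{for all }v.
\end{equation}

One builds a tailored $J$ by choosing it on $\ker\beta_0$, then over $W$, then over $M$. Each step extends a section of a bundle with contractible fibers. Therefore tailored structures exist, and for a family of forms parametrized by an interval or a square they extend from the boundary of the parameter space. The same is true if $J|_\xi$ is required to be compatible with $d\alpha$.

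\subsection{Paths of data}\label{sec:paths}

We treat symplectizations and continuation cobordisms together. A {\em path} consists of the following four choices, all independent of $s$ when $|s|$ is large.

First, choose a smooth family $\alpha_s$, $s\in\R$, of adapted forms for $\xi$. The collars of $W$ vary smoothly with $s$, so the completions form a smooth bundle $X\to\R$ containing $\R\times E$.

Second, choose a vector field $Z$ on $X$ with $ds(Z)=1$ which equals the coordinate field $\bdry_s$ on $\R\times E$ and for large $|s|$. Such fields exist by a partition of unity, and are complete because $M$ is compact. We use the flow of $Z$ to write $X=\R\times M^*$ and $Z=\bdry_s$. Then $\alpha_s$ is a family of contact forms on one manifold, with
\[
\alpha_s=C_s\,dt+\beta_s\ \text{ on }E,\qquad
\alpha_s=C_s(dt+e^\tau\bar\beta)\ \text{ on the Side}.
\]
We write $\alpha$, $\beta$ and $\dot\alpha$ for the $1$-forms on $X$ which vanish on $\bdry_s$ and restrict on each slice to $\alpha_s$, $\beta_s$ and $\bdry_s\alpha_s$.

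Third, choose a smooth family $J_s$ tailored to $\alpha_s$, and let $J$ be the structure on $X$ equal to $J_s$ along the slice $\{s\}\times M^*$. Decompose a tangent vector as
\[
v=p\,\bdry_s+q\,R_{\alpha_s}+w,\qquad w\in\ker\alpha_s,
\]
and define a $J$-invariant Riemannian metric by
\[
|v|^2=\sigma^2+|w|^2,\qquad \sigma^2=p^2+q^2,\qquad |w|^2=d\alpha_s(w,Jw).
\]
Norms, balls and areas refer to this metric. The function $\delta(s)=\sup_{\{s\}\times M^*}\|\dot\alpha\|$ is bounded and has compact support, since $\dot\alpha$ is $t$-invariant over $E$ and equals $(\dot C_s/C_s)\alpha$ over the Side.

Fourth, choose a compactly supported smooth function $\rho\ge\delta+\frac12\delta^2$. Put
\[
h(s)=\exp\int_{-\infty}^s\rho,\qquad H=h(+\infty),\qquad
\omega=d(h\alpha),\qquad \lambda=e^sh\alpha .
\]
Thus $1\le h\le H$. A symplectization is the case of a constant path with $\rho=0$; there $h=1$ and $\omega=d\alpha$.

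\begin{lemma}\label{lem:paths}
Any two pairs $(\alpha^\pm,J^\pm)$ are the ends at $\pm\infty$ of a path. Any two paths with the same ends are joined by a smooth one-parameter family of paths with those ends, all stationary outside one compact interval.
\end{lemma}

\begin{proof}
Make the choices in order, using Lemma~\ref{lem:convex} for $\alpha_s$, a partition of unity for $Z$, and Section~\ref{sec:tailored} for $J_s$. For the second assertion, begin by enlarging the two functions $\rho$ linearly to one function that is large enough for the whole family.
\end{proof}

If the negative end of one path is the positive end of another, we can {\em concatenate} them. We translate them so that the intervals on which they are not stationary are a distance $\ell\ge2$ apart, join them, and add the functions $\rho$.

\section{Compactness results}\label{sec:compact}

Fix a path. A {\em curve} is a $J$-holomorphic map $F\colon\Sigma\to X$, where $\Sigma$ is a closed connected Riemann surface minus a nonempty finite set, which is asymptotic at each puncture to a closed Reeb orbit at $s=+\infty$ or $s=-\infty$. Let $\A^\pm(F)$ be the total action of its positive or negative ends.

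In a holomorphic coordinate $x+iy$, put $v=\bdry_xF$. The area element of $F$ is $|v|^2dx\wedge dy$, and a $2$-form $\Omega$ pulls back to $\Omega(v,Jv)\,dx\wedge dy$. So pointwise inequalities on pairs $(v,Jv)$ can be integrated over curves.

\subsection{Energy}

Let $\eta$ be a $1$-form with $\eta(\bdry_s)=0$. Since $Jv=-q\,\bdry_s+p\,R_{\alpha_s}+Jw$, we have
\begin{equation}\label{eq:linear}
(ds\wedge\eta)(v,Jv)=\sigma^2\eta(R_{\alpha_s})+\eta(pJw+qw),
\qquad |pJw+qw|=\sigma|w|.
\end{equation}

\begin{lemma}\label{lem:energy}
We have $\omega(v,Jv)\ge\frac12|w|^2$, and $d\lambda$ tames $J$. Every curve satisfies
\[
0\le\int_\Sigma F^*\omega=H\A^+(F)-\A^-(F).
\]
\end{lemma}

\begin{proof}
We have $\omega=h(\rho\,ds\wedge\alpha+ds\wedge\dot\alpha+d\alpha_s)$, where $d\alpha_s$ is the differential along the slices. By \eqref{eq:linear},
\[
h^{-1}\omega(v,Jv)\ge(\rho-\delta)\sigma^2-\delta\sigma|w|+|w|^2
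\ge\big(\rho-\delta-\tfrac12\delta^2\big)\sigma^2+\tfrac12|w|^2 .
\]
This gives the first claim. The second follows from $d\lambda=e^s(h\,ds\wedge\alpha+\omega)$, and the third from Stokes' theorem.
\end{proof}

In particular, holomorphic maps from closed surfaces are constant. Also, $\lambda$ is a constant multiple of $e^s\alpha^\pm$ near $s=\pm\infty$. After shifting $s$ in the ends, $(X,\lambda,J)$ is therefore an exact cobordism from $(\alpha^+,J^+)$ to $(\alpha^-,J^-)$. Concatenating paths glues these cobordisms along a neck, up to the usual constant rescaling of $\lambda$.

\subsection{Bound on the $\tau$-coordinate}

\begin{lemma}\label{lem:tau}
No curve meets $\{\tau>0\}$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi$ with $\chi(\tau)=0$ for $\tau\le0$ and $\chi'(\tau)>0$ for $\tau>0$. Extend $\chi(\tau)\bar\beta$ from the Side to $X$ by zero. Its pullback to $\Sigma$ has compact support, because the ends of $F$ converge to orbits in the interior of $M$. Hence
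\[
0=\int_\Sigma F^*\big(\chi'\,d\tau\wedge\bar\beta+\chi\,d\bar\beta\big).
\]
By \eqref{eq:side}, $d\bar\beta(v,Jv)\ge0$ and
\[
(d\tau\wedge\bar\beta)(v,Jv)=C_s^{-1}\big(d\tau(v)^2+d\tau(Jv)^2\big).
\]
Both terms of the integrand are thus nonnegative, and so $\tau\circ F$ is locally constant where it is positive. The set on which it takes a given positive value is then open, closed and not all of $\Sigma$, hence empty.
\end{proof}

\subsection{Bound on the area}

Let $B$ be the supremum of $\|\beta\|$ over the Top and Bottom, for all $s$. It is finite because $W$ is compact, the data are $t$-invariant, and the path is stationary for large $|s|$.

\begin{lemma}\label{lem:area}
Let $F$ be a curve, let $a>1$ be a regular value of $t\circ F$, and let $S=\{t\circ F\ge a\}$. Then $S$ is a compact surface with boundary, and
\[
\Area(F|_S)\le 2(1+B^2)H\A^+(F).
\]
The same holds for $\{t\circ F\le-a\}$ when $-a$ is a regular value.
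\end{lemma}

\begin{proof}
The set $S$ is closed and misses a neighborhood of each puncture, so it is compact. By Lemma~\ref{lem:tau} it is mapped into $\R$ times the Top. There we consider
\[
\theta=ds\wedge C_s\,dt=ds\wedge(\alpha-\beta).
\]
Since $\beta(R_{\alpha_s})=0$, formula \eqref{eq:linear} gives
\[
\theta(v,Jv)\ge\sigma^2-B\sigma|w|\ge\tfrac12\sigma^2-\tfrac12B^2|w|^2 .
\]
Combining this with Lemma~\ref{lem:energy}, we obtain
\begin{equation}\label{eq:key}
|v|^2\le 2\,\theta(v,Jv)+2(1+B^2)\,\omega(v,Jv).
\end{equation}
Now $\theta=-d\big((t-a)C_s\,ds\big)$, and this primitive vanishes along $F(\bdry S)$. Therefore $\int_SF^*\theta=0$. Integrating \eqref{eq:key} over $S$, and using $F^*\omega\ge0$ on the rest of $\Sigma$, we get
\[
\Area(F|_S)\le2(1+B^2)\int_\Sigma F^*\omega\le 2(1+B^2)H\A^+(F).
\]
For the Bottom, use $t+a$ in place of $t-a$.
\end{proof}

\subsection{Bound on the $t$-coordinate}

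We use the monotonicity lemma in the following form; see \cite[Proposition 4.3.1]{Si} or \cite[Chapter II]{Hum}.

\begin{fact}\label{fact:mono}
Let $K$ be a compact subset of an almost complex manifold with a $J$-invariant metric. There are $r_0,c_0>0$, depending only on bounds for $J$ and the metric near $K$, with the following property. Let $F$ be a nonconstant holomorphic map from a compact connected surface $S$, and suppose that $F(z)\in K$ and that $F(\bdry S)$ misses the ball of radius $r\le r_0$ about $F(z)$. Then the part of $F$ in that ball has area at least $c_0r^2$.
\end{fact}

The next result contains Theorem~\ref{thm:intro-bound}.

\begin{thm}\label{thm:bound}
For each path there is a constant $c$ such that every curve $F$ lies in $\R\times K_T$, where $T=3+c\A^+(F)$. A single $c$ serves for all members of a family as in Lemma~\ref{lem:paths}, and for all concatenations of two fixed paths.
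\end{thm}

\begin{proof}
Over $E$, the structure $J$ and the metric are $t$-invariant, and they are $s$-invariant outside a compact interval. Up to these translations, the points of the Top and Bottom with $|t|\ge3$ range over a compact set. So we can fix $r\in(0,1)$ and $\hbar=c_0r^2$ for which Fact~\ref{fact:mono} applies at all such points. Shrinking $r$, we arrange that on each of these balls $t$ differs from its value at the center by less than $1$.

Suppose that $t\circ F$ reaches $2m+1$ for an integer $m\ge1$. Since $\Sigma$ is connected, has an end in $M$ and avoids $\{\tau>0\}$, there are points $z_1,\dots,z_m$ mapped to the Top with $t(F(z_k))=2k+1$. The balls of radius $r$ about the $F(z_k)$ are disjoint and lie in $\{t>2\}$.

Choose a regular value $a\in(1,2)$ and put $S=\{t\circ F\ge a\}$. The component of $S$ containing $z_k$ has nonempty boundary, which is mapped to $\{t=a\}$. So $F$ is nonconstant on it, and Fact~\ref{fact:mono} applies. Together with Lemma~\ref{lem:area}, this gives
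\[
m\hbar\le\Area(F|_S)\le2(1+B^2)H\A^+(F).
\]
Taking $m$ maximal, we find that $t\circ F<2m+3\le3+c\A^+(F)$, with
\[
c=4(1+B^2)H/\hbar .
\]
If there is no such $m$, then $t\circ F<3$. The Bottom is treated in the same way.

In a compact family, $B$, $H$, $r$ and $\hbar$ can be chosen uniformly. For a concatenation, $H$ is the product and $B$ is the maximum of the two given values. Moreover, every ball of radius $r<1$ is a translate of a ball for one of the two given paths, since $\ell\ge2$. Hence $c$ does not depend on $\ell$.
\end{proof}

\begin{cor}\label{cor:buildings}
Fix $L>0$, and fix a path, a family of paths as in Lemma~\ref{lem:paths}, or the family of concatenations of two paths. There is a $T$ such that every associated holomorphic building with total positive action at most $L$ projects into $K_T$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:energy}, total action does not increase from the top to the bottom of a symplectization level, and it increases by a factor of at most $H$ across a cobordism level. There are at most two cobordism levels. So $\A^+$ is uniformly bounded on all nonconstant components, and Theorem~\ref{thm:bound} applies to each of them.
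\end{proof}

\section{Sutured contact homology and sutured ECH}\label{sec:def}

\subsection{Input from the closed case}\label{sec:closed}

We use the following results about closed contact manifolds with nondegenerate contact forms.

\medskip\noindent{\bf (I) Compactness.}
A sequence of curves of bounded genus and bounded positive action has a subsequence converging to a holomorphic building. This holds in a symplectization, in a compact family of exact cobordisms, and in exact cobordisms glued along a lengthening neck \cite[Section 10]{BEHWZ}. For a contact $3$-manifold, the corresponding statement for the currents counted in ECH needs no genus bound \cite[Lemma 9.8]{Hu}.

\medskip\noindent{\bf (II) Virtual counts} \cite[Theorem 1.1, Section 1.7 and Lemma 1.2]{Pa}.
\begin{enumerate}
\item[(a)] Each pair $(\alpha,J)$ admits perturbation data $\vartheta$. The virtual counts of rational curves with one positive end then define a differential on the free supercommutative unital $\Q$-algebra generated by the good orbits.
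\item[(b)] An exact cobordism, with a tame almost complex structure that is cylindrical at the ends and with any perturbation data at the ends, induces an algebra map on homology. This map is unchanged by deformations of the cobordism that keep the data at the ends fixed.
\item[(c)] The gluing of two cobordisms induces the composite of their maps.
\item[(d)] A symplectization with its cylindrical $J$ induces an isomorphism, for any perturbation data at its two ends. (The chain map is triangular for the action filtration.)
\end{enumerate}

\medskip\noindent{\bf (III) The ECH differential.}
In dimension three and for generic $J$, the signed count of currents of ECH index one is finite and defines a differential with square zero \cite{Hu}, \cite[Section 7]{HT1}, \cite{HT2}.

\medskip
In the proofs of these results, closedness provides finiteness of the set of orbits below a given action, and a compact set over which all the curves lie. The remaining constructions (Fredholm theory, orientations, gluing and charts for the virtual counts) take place near the buildings in question. We therefore apply (I)--(III) on $\R\times M^*$ whenever the orbits of bounded action are finite in number and the buildings of bounded action lie over a compact set. This is the convention under which Theorem~\ref{thm:main} is stated and proved in \cite[Sections 5.6 and 6]{CGHH}.

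The class of almost complex structures in (II) is whichever one the closed theory allows. In \cite{Pa}, $J|_\xi$ is compatible with $d\alpha$, which is automatic in dimension three. Section~\ref{sec:compact} uses only $d\alpha$-positivity, so it imposes no restriction of its own.

\subsection{Definition and invariance of the contact homology algebra}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\alpha$ be a nondegenerate adapted form and let $J$ be tailored to it. There are finitely many orbits below each action, and Corollary~\ref{cor:buildings} confines the buildings. By (I) and (II)(a), each triple $D=(\alpha,J,\vartheta)$ has a contact homology algebra $HC(D)$.

Given two triples $D$ and $D'$, choose a path from $D$ at $+\infty$ to $D'$ at $-\infty$ by Lemma~\ref{lem:paths}. It defines an exact cobordism by Lemma~\ref{lem:energy}, and its buildings are confined by Corollary~\ref{cor:buildings}. So (II)(b) gives an algebra map
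\[
\Phi_{D,D'}\colon HC(D)\to HC(D').
\]
Any two paths are joined by a family, in which the buildings are uniformly confined. The markings of the ends move smoothly in this family, which is allowed \cite[Section 1.4]{Pa}. Hence $\Phi_{D,D'}$ does not depend on the path.

The gluing of two of our cobordisms comes from a concatenated path, and its buildings are confined uniformly in the length of the neck. By (II)(c),
\[
\Phi_{D',D''}\circ\Phi_{D,D'}=\Phi_{D,D''}.
\]
In particular $\Phi_{D,D}$ is idempotent. Computing it with the constant path shows that it is invertible, by (II)(d), so it is the identity. Therefore the maps $\Phi_{D,D'}$ form a transitive system of isomorphisms.
\end{proof}

\begin{rmk}
The invariance under isotopies of $\xi$ in \cite[Proposition 6.1(2)]{CGHH} is not part of Theorem~\ref{thm:main}, but it follows after two changes. Let $\alpha_s$ be adapted forms whose kernels vary, and let $\beta_{0,s}$ be the induced forms on $\Gamma$.

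First, take $Z=\bdry_s+V_s$ on $\R\times E$. Here $V_s$ is a vector field on the completion of $W$ which vanishes for large $|s|$, and which on the Side is the field on $\Gamma$ given by Gray's theorem. In the resulting trivialization, $\bdry_s\beta_{0,s}=\nu\beta_{0,s}$ for a function $\nu$. Where $u=\tau\circ F$ is positive we have $-du\circ j=F^*\beta_{0,s}$, and hence
\[
\Delta u\,dx\wedge dy\ge-F^*(\nu\,ds)\wedge(du\circ j).
\]
The right side is linear in $du$, so Hopf's maximum principle gives Lemma~\ref{lem:tau}.

Second, restrict the target, and the supremum defining $\delta$, to the complement of $\{\tau\ge1\}$. The rest of Section~\ref{sec:compact} is unchanged. The proof above then assigns an isomorphism to each homotopy class of paths.
\end{rmk}

\subsection{Sutured embedded contact homology}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The genericity conditions in (III) concern somewhere injective curves other than trivial cylinders. They are achieved by varying $J$ near points at which the projection of the curve to $M^*$ is injective and immersed, and such points are dense on the curve \cite{Dr,HT2}. Every curve has an end in the interior of $M$, where (ii) and (iii) place no condition on $J$. So a generic tailored $J$ satisfies these conditions, even with its values over $E$ prescribed.

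Let $\Theta$ be an ECH generator. Only finitely many orbit sets have action at most that of $\Theta$. By Corollary~\ref{cor:buildings}, which involves no genus bound, all currents and broken currents with positive end $\Theta$ lie over one compact set $K_T$. Thus (I) and (III) apply, and show that $\bdry\Theta$ is a finite sum and that $\bdry^2\Theta=0$.
\end{proof}

\end{document}
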